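# Classification of Gutzwiller-Type Eigenstates of Long-Range $t$-$J$ Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Gutzwiller-projected determinants of plane waves that are eigenstates of the supersymmetric $t$-$J$ model with inverse-square coupling, for any ring with at least two holes and any number of spin components. Such a state is an eigenstate if and only if all its pair scatterings are Pauli blocked. This condition has three explicit families of solutions. The selection rules previously inferred from Monte Carlo data follow as special cases.

## 1. Introduction

The supersymmetric $t$-$J$ model with inverse-square coupling was introduced by Kuramoto and Yokoyama [1] as a doped version of the Haldane–Shastry chain [2]. Its ground state is the Gutzwiller-projected Fermi sea. Some other momentum distributions also give exact eigenstates after projection, and the problem is to say which.

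Yokoyama and Kuramoto [3], and then Yokoyama, Kuramoto and Ogata (YKO) [4], searched for these states by looking for a vanishing Monte Carlo variance. They distinguished shifted Fermi seas (class 1) from all other distributions (class 2). For class 1 they inferred two inequalities on the currents. In class 2 they found only one-electron excitations, leaving aside half filling and spin components with a single electron. The exhaustive searches covered six and ten electrons.

Analytic work has supplied sufficient conditions. Ha and Haldane [5] derived the energies of shifted Fermi seas for any number of components under inequalities on the currents, and remarked that the wave function generally fails to be an eigenstate otherwise. Wang, Liu and Coleman [6] treated the two-component case and constructed further eigenfunctions by multiplying the Jastrow function by polynomials. Kato and Kuramoto [7] solved the related multicomponent Sutherland model. To our knowledge, no proof exists that the observed rules exclude every other distribution. The difficulty is that projected determinants are linearly dependent, so unwanted scattering terms might cancel.

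In §2 we formulate a Pauli-blocking condition and show that it is sufficient. In §3 we prove that it is necessary when there are at least two holes. In §4 we solve it and discuss the two classes. YKO used even lattices and an odd number of electrons of each spin, so our result covers all the doped systems they considered. We also show that two holes cannot be replaced by one.

## 2. Formulation

We take a ring of $N$ sites and electrons with $K\ge2$ spin components. In the space without multiple occupancy, the Hamiltonian is [1,5]

$$
\mathcal H=\sum_{x<y}t_{xy}\Big[-\sum_\sigma\big(c^\dagger_{x\sigma}c_{y\sigma}+{\rm H.c.}\big)+(\Pi_{xy}-1)n_xn_y\Big],\qquad
t_{xy}=\frac{\kappa}{\sin^2[\pi(x-y)/N]}. \tag{2.1}
$$

Here $\kappa=t(\pi/N)^2>0$, and $\Pi_{xy}$ exchanges spins. The case $K=2$ is the model of YKO.

Put $\omega=e^{2\pi i/N}$ and $d^\dagger_{a\sigma}=N^{-1/2}\sum_x\omega^{ax}c^\dagger_{x\sigma}$. For arbitrary sets of momenta $A_\sigma\subset\mathbb Z_N$ define

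$$
\Phi=\prod_\sigma\prod_{a\in A_\sigma}d^\dagger_{a\sigma}|0\rangle,\qquad \Psi=\mathcal P\Phi , \tag{2.2}
$$

where $\mathcal P$ removes multiple occupancy. We write $N_\sigma=|A_\sigma|$ and $N_{\rm e}=\sum_\sigma N_\sigma$. The number of holes is $h=N-N_{\rm e}\ge0$. The state $\Psi$ never vanishes: if the components occupy disjoint blocks of consecutive sites, its amplitude is a product of nonzero Vandermonde determinants.

### *2.1 Pair scattering*

Unconstrained hopping gives $\Phi$ the energy

$$
E_0=\kappa\sum_\sigma\sum_{a\in A_\sigma}\Big[2|a|(N-|a|)-\frac{N^2-1}{3}\Big],\qquad |a|<N. \tag{2.3}
$$

To obtain $\mathcal H\Psi$ we must remove the hops onto occupied sites and add the exchange. Neither affects a pair of equal spins. For unlike spins at $x\ne y$, with unprojected amplitude $\psi$, the combined correction is

$$
t_{xy}\,[\psi(x,x)+\psi(y,y)-\psi(x,y)-\psi(y,x)].
$$

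With $z=\omega^x$, $w=\omega^y$ and $\psi=z^aw^b$, this equals

$$
-4\kappa\,zw\,\frac{(z^a-w^a)(z^b-w^b)}{(z-w)^2}. \tag{2.4}
$$

It vanishes if $a$ or $b$ is zero modulo $N$.

Otherwise, call integer representatives $a,b$ *admissible* if $|a|+|b|\le N$. There is always an admissible choice with equal signs and one with opposite signs. The *window* $W(a,b)$ is the set of integers strictly between the least and the greatest of $0,a,b,a+b$. It has $|a|+|b|-1$ elements and is invariant under $r\to a+b-r$. Multiplying two geometric sums, we write (2.4) as

$$
-4\kappa\,{\rm sgn}(ab)\sum_{r\in W(a,b)}\theta(r)\,z^rw^{a+b-r}. \tag{2.5}
$$

Here $\theta(r)$ is the minimum of $|a|$, $|b|$ and the distances from $r$ to the two end points. For opposite signs this is the squeezing of momenta familiar from Sutherland's work [8].

Let $T_{ab}$ be the function on $\mathbb Z_N$ given by $\theta$ for the equal-sign choice, and zero outside that window. It is a trapezoid, whose height we call $\mu$. We set $T_{ab}=0$ when $a$ or $b$ is zero.

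The two expansions (2.5) agree for $x\neq y$, so their coefficients differ by a constant. Evaluating at $r=a$ shows that the opposite-sign coefficient $-\theta$ equals $T_{ab}-\mu$. Hence:

- $T_{ab}=0$ exactly outside the equal-sign window, and $T_{ab}=\mu$ exactly outside the opposite-sign window.
- Every intermediate value is taken at most twice.
- Every set $\{r:T_{ab}(r)\ge v\}$ is an arc of $\mathbb Z_N$.

In operator form,

$$
(\mathcal H-E_0)\Psi=-4\kappa\,\mathcal P\sum_{\sigma<\tau}\sum_{a\in A_\sigma}\sum_{b\in A_\tau}\sum_rT_{ab}(r)\,
d^\dagger_{r\sigma}d^\dagger_{a+b-r,\tau}d_{b\tau}d_{a\sigma}\Phi . \tag{2.6}
$$

For each pair $(a,b)$ separately, $T_{ab}$ may be replaced by $T_{ab}-\mu$.

### *2.2 Blocking condition*

Given two sets $A,B$, we call $W(a,b)$ *blocked* if every $r\in W(a,b)$ satisfies $r\in A$ or $a+b-r\in B$, modulo $N$. We call $(A,B)$ *blocked* if every pair of nonzero momenta $a\in A$, $b\in B$ has admissible representatives with a blocked window.

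**Theorem 1.** *If $(A_\sigma,A_\tau)$ is blocked for all $\sigma<\tau$, then $\Psi$ is an eigenstate. Its energy is*

$$
E=E_0-4\kappa\sum_{\sigma<\tau}\ \sum_{\substack{a\in A_\sigma,\ b\in A_\tau\\ ab>0}}\min(|a|,|b|), \tag{2.7}
$$

*where each pair is taken with its blocked representatives. If $h\ge2$, no other state of the form (2.2) is an eigenstate.*

For the first assertion, use the blocked representatives in (2.5). The Pauli principle removes every term with $r\not\equiv a$. The term $r\equiv a$ occurs only for equal signs, where $\theta(a)=\min(|a|,|b|)$. This gives (2.7).

## 3. Necessity of the Blocking Condition

Throughout this section $h\ge2$.

### *3.1 Isolation of one pair*

Suppose that $\mathcal H\Psi=E\Psi$. By (2.6), a certain combination of $\Phi$ and its pair excitations lies in $\ker\mathcal P$. This kernel is spanned by the multiply occupied configurations, so creation operators preserve it.

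Fix nonzero $a\in A_\sigma$ and $b\in A_\tau$, and apply $d^\dagger_{a\sigma}d^\dagger_{b\tau}$ to the combination. Only the terms in which both of these orbitals are vacant survive. With $Q=a+b$ and $F=T_{ab}$, we obtain

$$
\mathcal P\sum_rF(r)\,d^\dagger_{r\sigma}d^\dagger_{Q-r,\tau}\Phi=0 . \tag{3.1}
$$

The nonzero terms have $r$ in

$$
S=\{r:\ r\notin A_\sigma,\ Q-r\notin A_\tau\}.
$$

**Lemma.** *Let $F$ be a real function on $\mathbb Z_N$ such that every set $\{F\ge v\}$ is an arc. If $h\ge2$ and (3.1) holds, then $F$ is constant on $S$.*

The Lemma completes the proof of Theorem 1. The sets $A_\sigma$ and $Q-A_\tau$ share the point $a$, so

$$
|S|\ge N-N_\sigma-N_\tau+1\ge3. \tag{3.2}
$$

The constant value of $T_{ab}$ on $S$ must therefore be $0$ or $\mu$. Thus one of the two windows misses $S$, which means that it is blocked.

### *3.2 Proof of the Lemma*

We test (3.1) with a generic spin direction at each site. "Generic" means outside the zeros of some nonzero polynomial, and "dense" means contained in no such zero set. This generic rescaling is the standard linear representation of a union of matroids, and the classes of Step 2 are its series classes [9]. No result of matroid theory is needed.

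*Step 1. A bilinear form.* Let $\mathcal E$ be the space of functions $f=(f_1,\dots,f_K)$ on the sites such that, for every component $\gamma$,

$$
\hat f_\gamma(a):=\sum_x\omega^{ax}f_\gamma(x)=0\qquad(a\in A_\gamma).
$$

Its dimension is $(K-1)N+h$. Define the antisymmetric form

$$
\Omega(f,g)=\sum_rF(r)\big[\hat f_\sigma(r)\hat g_\tau(Q-r)-\hat g_\sigma(r)\hat f_\tau(Q-r)\big]. \tag{3.3}
$$

Choose a nonzero vector $\varphi_x\in\mathbb C^K$ at each site. Let $L(\varphi)$ consist of the $f\in\mathcal E$ of the form $f(x)=\xi(x)\varphi_x$.

The scalar function $\xi$ obeys $N_{\rm e}$ equations with matrix $(\omega^{ax}\varphi_{x\gamma})$. The minor on any $N_{\rm e}$ consecutive sites is generically nonzero, because taking unit vectors $\varphi_x$ on consecutive blocks makes it a product of Vandermonde determinants. Hence for generic $\varphi$ we have $\dim L(\varphi)=h$, and $\xi$ can be prescribed freely on any $h$ consecutive sites.

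The substitution $c^\dagger_{x\gamma}\to\varphi_{x\gamma}c^\dagger_x$ into spinless fermions annihilates $\ker\mathcal P$. It turns $\Phi$ into a product of $N_{\rm e}$ independent orbitals. For $f=\xi\varphi\in L(\varphi)$, the operator $\sum_x\xi(x)c_x$ annihilates this product. Applying two such operators to the image of (3.1) gives

$$
\Omega(f,g)=0\qquad\text{for } f,g\in L(\varphi). \tag{3.4}
$$

The generic spaces $L(\varphi)$ fill a dense subset of $\mathcal E$. Indeed, a generic $f\in L(\varphi)$ vanishes nowhere and so determines all the directions $\varphi_x$. The union therefore has dimension $(K-1)N+h$.

*Step 2. Classes of sites.* Put $x$ and $y$ in the same class if the nonzero linear forms $\xi(x)$ and $\xi(y)$ on $L(\varphi)$ are proportional for generic $\varphi$. By translation invariance, the classes are the sets $C=\{x,x+q,x+2q,\dots\}$ for some divisor $q$ of $N$. Each has $p=N/q$ sites. Since $h\ge2$, neighbouring sites are in different classes, so $q\ge2$.

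The restriction of $L(\varphi)$ to $C$ is a line $\lambda_C$. For $y\notin C$, this line is also the restriction of $\{f\in L(\varphi):f(y)=0\}$, a space which does not involve $\varphi_y$. Thus $\lambda_C$ depends only on the $\varphi_x$ with $x\in C$, and it determines their directions.

Let $\mathcal E_C$ be the restriction of $\mathcal E$ to $C$. By Step 1 the lines $\lambda_C$ fill a dense subset of it, so

$$
\dim\mathcal E_C=(K-1)p+1. \tag{3.5}
$$

We can also count this dimension directly. The component $f_\gamma$ is an arbitrary combination of the waves $\omega^{-rx}$ with $r\notin A_\gamma$. On $C$ these give one independent function for each residue class modulo $p$ that is not contained in $A_\gamma$. Comparison with (3.5) shows that, over all components, exactly $p-1$ residue classes are completely filled. They hold $(p-1)q=N-q$ electrons. Therefore

$$
\text{exactly } q-h \text{ electrons lie outside the filled residue classes.} \tag{3.6}
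$$

*Step 3. The form splits over the classes.* We claim that there are antisymmetric forms $\Omega_C$ on $\mathcal E_C$, independent of $\varphi$, with

$$
\Omega(f,g)=\sum_C\Omega_C(f|_C,g|_C)\qquad(f,g\in\mathcal E). \tag{3.7}
$$

For generic $\varphi$, the space $L(\varphi)$ is cut out of $\mathcal E$ by $K-1$ conditions per site. These are independent, since $\dim L(\varphi)=h$. Let $R_C$ be the space obtained by dropping the conditions on $C$, and $R_{CC'}$ the space obtained by dropping them on two distinct classes. Independence gives

$$
\sum_CR_C=\mathcal E,\qquad \dim R_{CC'}=h+2(K-1)p .
$$

Consider the restriction map $R_{CC'}\to\mathcal E_C\oplus\mathcal E_{C'}$. Its kernel consists of the elements of $L(\varphi)$ vanishing on both classes, and has dimension $h-2$. By (3.5) the map is onto. Counting dimensions, $L(\varphi)$ is the preimage of $\lambda_C\oplus\lambda_{C'}$, and $R_C$ is the preimage of $\mathcal E_C\oplus\lambda_{C'}$.

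Now vary $\varphi$ on $C$ and $C'$. The space $R_{CC'}$ stays fixed, while the two lines vary independently and span $\mathcal E_C$ and $\mathcal E_{C'}$. By (3.4) and bilinearity, $\Omega$ pairs the kernel with nothing in $R_{CC'}$, and has no cross terms between $\mathcal E_C$ and $\mathcal E_{C'}$. Hence

$$
\Omega=\Omega_C+\Omega_{C'}\quad\text{on }R_{CC'},
$$

where the two forms depend, rationally, only on $\varphi$ outside $C\cup C'$.

On $R_C$ the second form vanishes, because an antisymmetric form vanishes on a line. So $\Omega_C$ is determined by the restriction of $\Omega$ to $R_C$, and is the same for every choice of $C'$. It therefore depends on no $\varphi_x$ at all.

The difference between the two sides of (3.7) now vanishes on each $R_C$. Since $L(\varphi)\subset R_C$ and $\sum_CR_C=\mathcal E$, it vanishes on $L(\varphi)\times\mathcal E$. The density found in Step 1 proves (3.7).

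*Step 4. Use of the arcs.* For $r\in S$, take $f$ with the single component $f_\sigma=\omega^{-rx}$ and $g$ with the single component $g_\tau=\omega^{-(Q-r)x}$. Both lie in $\mathcal E$, and $\Omega(f,g)=N^2F(r)$. Changing $r$ by a multiple of $p$ multiplies $f|_C$ by a constant and $g|_C$ by its inverse. By (3.7), the restriction of $F$ to $S$ depends only on $r$ modulo $p$.

Suppose that $F(r)<F(r')$ for some $r,r'\in S$. They lie in different residue classes $\rho,\rho'$, each with $q$ elements. Every point $u\in(\rho\cup\rho')\setminus S$ comes from its own electron, either $u\in A_\sigma$ or $Q-u\in A_\tau$. This electron is not in a filled class, for otherwise all of $\rho$ or $\rho'$ would miss $S$. By (3.6) there are at most $q-h$ such points.

On the other hand, the arc $X=\{F\ge F(r')\}$ contains $S\cap\rho'$ and misses $S\cap\rho$. So all points of $X\cap\rho$ and of $\rho'\setminus X$ lie outside $S$. The points of $\rho$ and $\rho'$ alternate around the ring, whence

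$$
|X\cap\rho|+q-|X\cap\rho'|\ge q-1>q-h.
$$

This contradiction proves the Lemma.

## 4. Eigenstates of the Long-Range $t$-$J$ Model

By Theorem 1 it suffices, for any $K$, to find the blocked pairs. We write $[i,j]=\{i,i+1,\dots,j\}$, read modulo $N$. A *vacancy* of a set is a momentum not in it.

When $A\cup\{0\}=[-\alpha_-,\alpha_+]$ with $\alpha_\pm\ge0$, put

$$
\alpha^*_\pm=\begin{cases}\alpha_\pm+1&(0\in A),\\ 0&(0\notin A).\end{cases}
$$

This is the distance from zero to the first vacancy in each direction. Define $\beta_\pm$ and $\beta^*_\pm$ for $B$ in the same way.

**Theorem 2.** *Let $|A|+|B|\le N-2$. Up to the exchange $A\leftrightarrow B$ and the reversal of all momenta, the blocked pairs are exactly the following.*

**I.** *$A\subset\{0\}$, and $B$ is arbitrary.*

**II.** *$A\cup\{0\}=[-\alpha_-,\alpha_+]$ and $B\cup\{0\}=[-\beta_-,\beta_+]$, and for each choice of sign*

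$$
\alpha_\pm\le\beta^*_\pm\quad\text{or}\quad\beta_\mp\le\alpha^*_\mp . \tag{4.1}
$$

**III.** *$A=[0,\alpha]$ and $B=\{-\beta_--2\}\cup[-\beta_-,\beta_+]$, with $\beta_\pm\ge0$ and $1\le\alpha\le\beta_++1$.*

*These pairs are also blocked when $|A|+|B|$ equals $N-1$ or $N$.*

### *4.1 Proof of Theorem 2*

*Sufficiency.* Family I has no pairs to check. In II and III we use the displayed integers, which satisfy $|a|+|b|\le|A|+|B|\le N$. Write $s=a+b-r$.

For $a,b>0$, any $r\in W(a,b)$ has $1\le r\le a$ or $1\le s<b$, so the window is blocked. The same holds for $a,b<0$ in II.

For $a>0>b$ in II, both $r$ and $s$ lie strictly between $b$ and $a$. If both are vacancies, then

$$
-\beta_-\le b<r\le-\alpha^*_-,\qquad \beta_+^*\le s<a\le\alpha_+ .
$$

This violates (4.1) with the upper sign. The case $a<0<b$ is its mirror image.

For $a>0>b$ in III, the only vacancy of $B$ that can lie in the window is $s=-\beta_--1$. It requires $b=-\beta_--2$, and then $r=a-1\in A$.

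*Necessity.* Let $(A,B)$ be blocked and not in family I. Put $A'=A\cup\{0\}$ and $B'=B\cup\{0\}$. By the count (3.2), a blocked window misses at least three residues, so its representatives satisfy $|a|+|b|\le N-2$.

**(a) One of $A'$, $B'$ is an interval.** Take $a\in A$ and $b\in B$ in $[1,N-1]$ with $a+1\notin A'$ and $b-1\notin B'$. The residue $r=a+1$ is not blocked. It lies in the windows of $(a,b)$, $(a-N,b)$ and $(a-N,b-N)$. The representatives must therefore be $(a,b-N)$, which forces $a<b$. The same argument applies with $A$ and $B$ exchanged.

If $A'$ and $B'$ had maximal runs $[a_1,a_2]$ and $[b_1,b_2]$ avoiding zero, we would obtain $a_2<b_1\le b_2<a_1$, which is absurd. So we may assume $A'=[-\alpha_-,\alpha_+]$.

**(b) The representatives of $A$ are fixed.** The complement of $A'$ is an arc with more than $|B|$ points, so a blocked window cannot contain it. Every window has $0$ as an element or an end point. Hence a blocked window, with its end points, lies strictly between $\alpha_+-N$ and $N-\alpha_-$.

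It follows that the representative $a$ lies in $[-\alpha_-,\alpha_+]$. Regarding $A$ as a set of integers in this range, we also have:

$$
\text{if } s\in W(a,b) \text{ is a vacancy of } B,\text{ then the integer } a+b-s \text{ belongs to } A. \tag{4.2}
$$

**(c) Suppose $B'$ is also an interval.** Then (b) fixes the representatives of both sets. If (4.1) fails with the upper sign, take $a=\beta_+^*+1\in A$ and $b=-\alpha_-^*-1\in B$. Their window contains the unblocked point $r=-\alpha^*_-$, with $s=\beta_+^*$. The lower sign is analogous. We are thus in family II.

**(d) Suppose $B'$ is not an interval.** Take any $b\in B\cap[1,N-1]$ such that $B$ has vacancies in both $(0,b)$ and $(b,N)$. For each nonzero $a\in A$ choose a blocked representative of $b$. By (4.2) there are two possibilities.

1. The representative is $b$. The vacancies of $B$ in $(0,b)$ map injectively to elements of $A$ greater than $a$. If $a<0$, a vacancy at zero is included.
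2. The representative is $b-N$. The vacancies of $B$ in $(b,N)$ map injectively to elements of $A$ less than $a$. If $a>0$, a vacancy at zero is included.

Let $a<a'$ be consecutive nonzero elements of $A$, and suppose that $a$ is of type 1 and $a'$ of type 2. Together the two maps cover every vacancy of $B$, and their images share at most the element $0$. Then $N-|B|\le|A|+1$, contrary to the hypothesis. So every nonzero element above one of type 1 is again of type 1.

Now $\alpha_+$, if nonzero, must be of type 2, and $-\alpha_-$, if nonzero, must be of type 1. Hence one of them is zero. After reversing momenta, $A'=[0,\alpha]$ with $\alpha\ge1$, and all nonzero elements are of type 2.

Take $a=1$. The only element of $A$ that can be smaller is $0$. Thus $0\in A$, and $b+1$ is the only vacancy of $B$ in $(b,N]$. This holds for every $b$ chosen as above, so $b$ is unique, and $B=\{-\beta_--2\}\cup[-\beta_-,\beta_+]$.

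Finally, if $\alpha\ge\beta_++2$, take $a=\beta_++2$ and $s=\beta_++1$. Then (4.2) gives $-\beta_--1\in A$, which is false. We are in family III, and the proof is complete.

### *4.2 States in the class 1*

Let $K=2$ and $h\ge2$. Take $A_\uparrow=[a_1,a_2]$ and $A_\downarrow=[b_1,b_2]$, neither contained in $\{0\}$. The currents of YKO are $J_\uparrow=a_1+a_2$ and $J_\downarrow=b_1+b_2$, with representatives chosen so that $|J_\sigma|\le N$.

Only family II is possible. It requires $a_1,b_1\le1$ and $a_2,b_2\ge-1$. Given this, (4.1) fails exactly when $a_1-b_1$ and $a_2-b_2$ are both at least $2$ or both at most $-2$. Hence $\Psi$ is an eigenstate if and only if

$$
|J_\sigma|\le N_\sigma+1\quad(\sigma=\uparrow,\downarrow),\qquad
|J_\uparrow-J_\downarrow|\le|N_\uparrow-N_\downarrow|+2. \tag{4.3}
$$

These are the empirical conditions (4.3) and (4.4) of ref. 4. The exception noticed there for $N_\sigma=1$ is family I, in which the single electron has zero momentum and does not scatter. At zero current, (2.7) sums to the energy formula (4.2) of ref. 4.

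### *4.3 States in the class 2*

Family I allows any number of displaced electrons. Outside it there are just two kinds of class-2 eigenstates.

The first kind belongs to family II and has a vacancy at the band bottom:

$$
A=[-\alpha_-,\alpha_+]\setminus\{0\},\qquad \alpha_\pm\ge1.
$$

Since $B$ is nonempty, (4.1) forces $0\in B$. It then says that, for each sign, $\alpha_\pm\le\beta_\pm+1$ or $\beta_\mp=0$.

The second kind is family III. One Fermi sea ends exactly at zero momentum, and an edge electron of the other is moved outward by one step.

In both kinds a single electron is displaced from a class-1 state to the nearest vacancy on one side. This proves the one-electron rule of YKO for all sizes and identifies the displaced electron.

For example, take $N=60$, $A_\uparrow=[-7,7]$ and $A_\downarrow=[-6,8]$. The only such excitations that are eigenstates replace one of the two sets by $[-7,8]\setminus\{0\}$. They are the two daughter states reported for $(J_\uparrow,J_\downarrow)=(0,2)$.

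We can also count the states. Let $N_\uparrow=N_\downarrow=M\ge2$ and $N\ge2M+2$.

- Conditions (4.3) give $(M+2)+2(M+1)$ states of class 1.
- The first kind gives $4(M-1)$ states: two spins, $M-1$ values of $\alpha_+$, and $\beta_+\in\{\alpha_+-1,\alpha_+\}$.
- Family III gives four states.

Thus exactly $7M+4$ of the $\binom NM^2$ momentum distributions yield eigenstates, whatever the value of $N$.

### *4.4 One hole and half filling*

For $h\le1$ the three families remain eigenstates, but there are others.

For $h=1$, take $1\le\alpha_\pm\le\beta_\pm+1$ and $N=\alpha_++\alpha_-+\beta_++\beta_-+4$, and put

$$
A=[-\alpha_-,\alpha_+],\qquad B=[-\beta_-,\beta_+]\cup\{b\},\qquad b=\alpha_++\beta_++2 .
$$

For $a<0$, the vacancies of $B$ in $W(a,b)$ form $[\beta_++1,b-1]$. They correspond to $r\in[a+1,a+\alpha_++1]\subset A$, so the window is blocked. For $a>0$ the mirror argument applies to $b-N$. The remaining pairs are blocked as in family II. Theorem 1 therefore gives an eigenstate outside families I–III, and the hypothesis of Theorem 2 is sharp.

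At half filling, let $N=2M\ge4$, and let $\Phi'$ fill $[1,M+1]$ for both spins. Put $\Psi_{ij}=\mathcal P\,d_{i\uparrow}d_{j\downarrow}\Phi'$. The operator $\sum_x\omega^{-4x}c_{x\uparrow}c_{x\downarrow}$ acting on $\Phi'$ leaves $N$ electrons and an empty site, and hence a doubly occupied site. In momentum space this means

$$
\Psi_{13}+\Psi_{22}+\Psi_{31}=0. \tag{4.4}
$$

A common shift of all momenta changes a half-filled state only by a phase. Shifting by $-3$ turns $\Psi_{13}$ into the state with $A=[-1,M-2]$ and $B=[-2,M-2]\setminus\{0\}$, which is in family II. By spin reversal, $\Psi_{31}$ is an eigenstate with the same energy. Hence $\Psi_{22}$, with

$$
A_\uparrow=A_\downarrow=\{1\}\cup[3,M+1],
$$

is an eigenstate too. It has a displaced electron of each spin, which is impossible for $h\ge2$.

## 5. Summary

We have classified the projected plane-wave determinants that are eigenstates of the inverse-square supersymmetric $t$-$J$ model with at least two holes, for all system sizes and all numbers of spin components. Every pair of components must belong to one of the three families of Theorem 2, and the energy is then given by (2.7). The main step is the Lemma, which shows that the projection cannot cancel an unblocked scattering. For one hole and at half filling we have given additional eigenstates, but we have not obtained a complete list in these two cases.
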